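\documentclass[10pt]{amsart}
\usepackage{amssymb,enumitem,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Spin monodromy groups of the K--Z cocycle]{Spin representations and persistent monodromy groups of the Kontsevich--Zorich cocycle}
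\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $5\le n\le 10$, we realize $\so(n,2)$ in a spin representation as a factor of the Kontsevich--Zorich monodromy of a square-tiled surface. The examples come in infinite families of cyclic covers of a single surface, and we determine exactly which representations in Filip's list occur in such families. They are all the standard representations, the exterior powers of $\su(p,1)$ for $p\le 5$, and the spin representations of $\so(n,2)$ for $n\le 10$. The proof rests on a formula, valid for every square-tiled surface, for the monodromy of all but finitely many of its twists by characters of the torus.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{square-tiled surface} is a connected finite cover $X$ of the torus $\TT=\RR^2/\ZZ^2$ branched at most over the origin. Its $\SL(2,\RR)$-orbit in the moduli space of translation surfaces is closed. The \emph{monodromy} of the Kontsevich--Zorich cocycle over this orbit is the action of the affine homeomorphisms of $X$ on $H^1(X;\RR)$.

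Filip \cite{Fil} proved that the Zariski-closure of the monodromy determines the number of zero Lyapunov exponents, and he restricted the groups that can appear. On a strongly irreducible piece of the cocycle there is at most one non-compact factor. Its Lie algebra and representation are among the following:
\begin{enumerate}[label=(\roman*)]
\item $\mathfrak{sp}(2d,\RR)$, $d\ge1$, in the standard representation;
\item $\su(p,q)$, $p\ge q\ge1$, in the standard representation;
\item $\su(p,1)$ in the $k$-th exterior power, $2\le k\le p-1$;
\item $\so^*(2d)$, $d\ge3$, in the standard representation;
\item $\so(n,2)$, $n\ge5$, in a spin representation (half-spin if $n$ is even).
\end{enumerate}
We have omitted small parameters that repeat earlier entries up to compact factors, and we identify representations that differ by an automorphism.

Filip asked which entries occur, and singled out the spin representations. Item (i) is classical, and item (ii) was realized by Avila--Matheus--Yoccoz \cite{AMY}. Filip--Forni--Matheus \cite{FFM} realized $\so^*(6)$, which is also the case $p=3$ of (iii). Guti\'errez-Romo \cite{GR} realized $\so^*(2d)$, with the help of a computer, for $d\equiv3 \bmod 8$, $11\le d\le299$ and $d\neq35,203$. We know of no published example in (v), or in (iii) with $p\ge4$.

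A character $\chi$ of finite order of $\pi_1(\TT)$ defines a rank-one local system $L_\chi$, which we pull back to $X$. The space $H^1(X;L_\chi)$ is an eigenspace in the cohomology of an unramified cyclic cover of $X$. This cover is square-tiled, so $H^1(X;L_\chi)$ is a piece of a Kontsevich--Zorich cocycle. We call an entry of the list \emph{persistent} if there is a square-tiled surface $X$ such that, for infinitely many $\chi$, it is the monodromy of a strongly irreducible summand of $H^1(X;L_\chi)$, up to compact factors.

\smallbreak
Our main result classifies the persistent entries.

\begin{thm}\label{thm:main}
All the entries of types \textup{(i)}, \textup{(ii)} and \textup{(iv)} are persistent. An entry of type \textup{(iii)} is persistent if and only if $p\le5$. An entry of type \textup{(v)} is persistent if and only if $n\le10$. Each persistent entry is realized by infinitely many square-tiled surfaces, without compact factors.
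\end{thm}

This answers Filip's question positively for all these entries. The theorem does not exclude that an entry with $p\ge6$ or $n\ge11$ occurs for isolated characters, such as the trivial one. That case of the question remains open.

Both directions use the following formula.

\begin{thm}\label{thm:formula}
Let $X$ be a square-tiled surface, let $V$ be the complex vector space with basis its squares, and let $A,B\in\GL(V)$ be its horizontal and vertical permutations. Let $G$ be the group generated by the operators
\[
(B-y)^{-1}(A-x)^{-1}(B-y)(A-x)
\]
on $V/\ker(AB-BA)$, for all $x,y\in\CC$ for which they are defined. For all but finitely many $\chi$ of finite order, the identity component of the complex Zariski-closure of the monodromy on $H^1(X;L_\chi)$ is isomorphic to $G$ as a linear group.
\end{thm}

This commutator, as a function of $(x,y)$, is the \emph{determining function} of Pincus \cite{Pin}. It is also the transition function of the bundle attached to $(A,B)$ by the ADHM construction \cite{ADHM,Don}, and an irreducible pair of matrices can be recovered from it. We start with the monodromy of an elliptic surface, whose determining function takes values in $\SO(n+2)$. We lift this function to the spin group and obtain a new pair of matrices. We then prove that the new pair generates a \emph{finite} group, so it defines a square-tiled surface. This is an analogue for local systems of the Kuga--Satake construction \cite{KS}.

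The bounds in Theorem \ref{thm:main} come from the inequalities $p+1\le2\pi$ and $n+2\le4\pi$. The second follows from a lower bound for the height of a family of abelian varieties (Proposition \ref{prop:height}). Bounds of this kind can be derived from theta functions \cite{dJS}. We need a constant smaller than $13$, and we use instead the canonical filtration of Euclidean lattices due to Stuhler and Grayson \cite{Gra}.

The group $G$ is a concrete counterpart of the convolution groups of Kr\"amer--Weissauer \cite{KW}, whose theory guided this work. In that setting, Lawrence--Sawin \cite{LS} compared convolution groups with the monodromy of character twists, Kr\"amer \cite{Kra} raised the problem of realizing spin covers, and Kr\"amer--Lehn--Maculan \cite{KLM} obtained constraints from the Hodge decomposition. Our proofs do not use these results.

Section \ref{sec:prelim} sets up twisted cohomology and Section \ref{sec:det} studies determining functions. We prove Theorem \ref{thm:formula} in Section \ref{sec:comp}. The examples are built in Section \ref{sec:constr}, and the bounds are proved in Section \ref{sec:bounds}.

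\section{Preliminaries}\label{sec:prelim}

\subsection{Twisted cohomology and monodromy groups}

Let $\Pi=\langle a,b\rangle$ be the fundamental group of $\TT\setminus\{0\}$, based near $0$. We take $a$ horizontal and $b$ vertical, in such a way that $\kappa=a^{-1}b^{-1}ab$ is a small loop around $0$. A finite-dimensional complex representation $V$ of $\Pi$ is given by a pair of matrices $(A,B)$, and we also regard it as a local system. We call $V$ \emph{finite} if its image is finite, and \emph{unitary} if it preserves an inner product. We call it \emph{integral} if it is defined over a number field and preserves a lattice over the ring of integers. An integral representation all of whose Galois conjugates are unitary is finite.

For $\chi=(x,y)\in(\CC^*)^2$, let $L_\chi$ be the local system on $\TT$, trivialized near $0$, on which $a$ and $b$ act by $x^{-1}$ and $y^{-1}$. Writing $j$ for the inclusion of the complement of the punctures, we set
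\[
H_\chi(V)=H^1(\TT;j_*V\otimes L_\chi).
\]
This is the space of classes in $H^1(\Pi;V\otimes L_\chi)$ that vanish on $\langle\kappa\rangle$. If $V$ is the permutation representation on the squares of $X$, then $H_\chi(V)=H^1(X;L_\chi)$.

Let $\Gamma$ be the mapping class group of the one-holed torus. It is generated by the automorphisms
\[
\tau_1\colon(a,b)\mapsto(a,ab),\qquad\tau_2\colon(a,b)\mapsto(ba,b)
\]
of $\Pi$, it fixes $\kappa$, and it surjects onto $\SL(2,\ZZ)$. Precomposition with $\gamma\in\Gamma$ gives an isomorphism $H_\chi(V)\to H_{\chi\gamma}(V\gamma)$.

Suppose that $V$ is finite and that $\chi$ has finite order. The kernel of $V\oplus L_\chi$ defines a square-tiled surface, and $H_\chi(V)$ is a sum of pieces of its Kontsevich--Zorich cocycle. In particular, it is a polarized complex variation of Hodge structure of weight one. Up to finite index, its monodromy is the action of the stabilizer $\Gamma_{V,\chi}$ of $(A,B,\chi)$. We denote by $G_\chi(V)\subset\GL(H_\chi(V))$ the identity component of the complex Zariski-closure of this action.

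By Deligne's theorems \cite{Del}, the group $G_\chi(V)$ is semisimple and is normalized by the cocharacter defining the Hodge decomposition. The real monodromy algebra is the real form of its Lie algebra cut out by the Hermitian intersection form.

Suppose moreover that $V$ is irreducible of dimension at least two. Let $e^{2\pi i\alpha_1},\dots,e^{2\pi i\alpha_r}$, with $0<\alpha_l<1$, be the eigenvalues of $\kappa$ other than $1$. By the Chevalley--Weil formula, the two Hodge numbers of $H_\chi(V)$ are
\begin{equation}\label{eq:CW}
\textstyle\sum_l\alpha_l\quad\text{and}\quad\sum_l(1-\alpha_l).
\end{equation}

\subsection{Coordinates and transports}

For any $V$, let $\Phi=V/\ker(AB-BA)$, let $u\colon V\to\Phi$ be the projection, and define $v\colon\Phi\to V$ by $AB-BA=vu$. A cocycle $c$ representing a class in $H_\chi(V)$ satisfies $c(\kappa)=(\kappa-1)w$ for some $w\in V$. Put $\alpha=xc(a)$, $\beta=yc(b)$ and $\phi=uw$. The relation $ab=ba\kappa$ identifies $H_\chi(V)$ with the middle cohomology of the complex
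\begin{equation}\label{eq:monad}
V\longrightarrow V\oplus V\oplus\Phi\longrightarrow V
\end{equation}
whose maps are
\[
w\mapsto((A-x)w,(B-y)w,uw),\qquad(\alpha,\beta,\phi)\mapsto(A-x)\beta-(B-y)\alpha-v\phi.
\]
When $A-x$, respectively $B-y$, is invertible, we obtain an isomorphism $H_\chi(V)\to\Phi$, given by
\[
\phi_1=\phi-u(A-x)^{-1}\alpha,\qquad\text{respectively}\qquad\phi_2=\phi-u(B-y)^{-1}\beta.
\]
When both are invertible, $\phi_2=g(x,y)\phi_1$, where
\begin{equation}\label{eq:g}
g(x,y)=1-u(B-y)^{-1}(A-x)^{-1}v
\end{equation}
is the \emph{determining function} of $V$. This is the operator induced on $\Phi$ by the commutator in Theorem \ref{thm:formula}. That commutator fixes $\ker u$ pointwise, so $\det g=1$. We denote by $G(V)\subset\SL(\Phi)$ the group generated by the values of $g$.

The coordinate $\phi_1$ depends only on $c(a)$, $c(\kappa)$ and $x$, so it is preserved by $\tau_1$. Likewise, $\phi_2$ is preserved by $\tau_2$. We call \emph{transports} the isomorphisms $H_{(x,y)}(V)\to H_{(x,y')}(V)$ that preserve $\phi_1$, and the isomorphisms $H_{(x,y)}(V)\to H_{(x',y)}(V)$ that preserve $\phi_2$.

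Transports have a topological description. Let $C$ be a horizontal annulus centred at $0$. If $A-x$ is invertible, then $V\otimes L_\chi$ has no cohomology on horizontal circles that avoid $0$. Hence
\[
H_\chi(V)=H^1(C;j_*V\otimes L_\chi)=H^1_c(C;j_*V\otimes L_\chi),
\]
and these spaces do not involve $y$. This identification is the transport, since $a$ and $\kappa$ generate $\pi_1(C\setminus\{0\})$. The other direction is similar. Therefore, transports are compatible with cup products, complex conjugation and pullback by $[-1]\colon z\mapsto-z$.

A \emph{base point} is a character $\chi_0=(x_0,y_0)$ such that $A-x_0$ and $B-y_0$ are invertible. In the coordinate $\phi_1$, the transport around the rectangle with corners $(x_0,y_0)$, $(x,y_0)$, $(x,y)$, $(x_0,y)$ is
\begin{equation}\label{eq:f}
f(x,y)=g(x_0,y)^{-1}g(x,y)\,g(x,y_0)^{-1}g(x_0,y_0).
\end{equation}
Letting $x$, $y$ or both tend to infinity shows that the values of $f$ also generate $G(V)$.

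\section{Determining functions}\label{sec:det}

\subsection{Recovering the matrices}

A \emph{datum} on a finite-dimensional space $\Phi$ consists of a finite-dimensional space $V$, endomorphisms $A$ and $B$ of $V$, and maps $u\colon V\to\Phi$ and $v\colon\Phi\to V$ such that $AB-BA=vu$. It is \emph{minimal} if $v\Phi$ generates $V$ under $A$ and $B$, and $\ker u$ contains no non-zero invariant subspace. We define its determining function by \eqref{eq:g}. The relation
\[
(A-x)^{-1}vu(A-x)^{-1}=B(A-x)^{-1}-(A-x)^{-1}B
\]
gives the identities
\begin{align}
g(x,y)^{-1}&=1+u(A-x)^{-1}(B-y)^{-1}v,\label{eq:inv}\\
g(x,y')g(x,y)^{-1}&=1+(y-y')\,u(B-y')^{-1}(A-x)^{-1}(B-y)^{-1}v.\label{eq:two}
\end{align}

A \emph{normalized function} with values in an algebraic group $G$ is a regular map
\[
g\colon(\PP^1\setminus Z_1)\times(\PP^1\setminus Z_2)\to G,
\]
where $Z_1,Z_2\subset\CC$ are finite, such that $g(\infty,y)=g(x,\infty)=1$. Its values form an irreducible set containing $1$, so they generate a connected algebraic subgroup. The following is the ADHM correspondence \cite{ADHM,Don} in the form that we need.

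\begin{prop}\label{prop:real}
Every normalized function with values in $\GL(\Phi)$ is the determining function of a minimal datum, which is unique up to a unique isomorphism. The eigenvalues of $A$ lie in $Z_1$ and those of $B$ lie in $Z_2$.
\end{prop}

\begin{proof}
Expand $g^{-1}=1+\sum_{i,j\ge0}\gamma_{ij}x^{-i-1}y^{-j-1}$. By \eqref{eq:inv}, a datum with determining function $g$ satisfies $uA^iB^jv=\gamma_{ij}$. Let $w$ be a word in $A$ and $B$. Reordering its letters by means of $AB-BA=vu$ shows, by induction on its length, that
\begin{equation}\label{eq:words}
uwv\text{ is a non-commutative polynomial in the }\gamma_{ij}\text{ with integer coefficients.}
\end{equation}
It also shows that $wv\Phi\subset\sum A^iB^jv\Phi$ and that $\ker(uw)\supset\bigcap\ker(uB^kA^i)$.

Let $\widetilde V$ be the formal direct sum of copies $A^iB^jv\Phi$ of $\Phi$, for $i,j\ge0$. Define $A$ and $v$ as the notation suggests, and set $u(A^iB^jv\phi)=\gamma_{ij}\phi$. Define $B$ inductively by $B(B^jv\phi)=B^{j+1}v\phi$ and $BA=AB-vu$. Let $V$ be the quotient of $\widetilde V$ by the largest invariant subspace of $\ker u$. A minimal datum for $g$ is necessarily this quotient, so it remains to prove that $V$ is finite-dimensional and to locate the eigenvalues.

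The identities \eqref{eq:inv} and \eqref{eq:two} hold for $\widetilde V$ as identities of formal series. There is a polynomial $P$ with roots in $Z_1$ such that $P(x)g(x,y')g(x,y)^{-1}$ is polynomial in $x$. By \eqref{eq:two}, we have $uB^kA^iP(A)B^jv=0$ for all $i,j,k$. Hence $P(A)=0$ on $V$. Symmetrically, $B$ is annihilated by a polynomial with roots in $Z_2$. Thus finitely many of the spaces $A^iB^jv\Phi$ span $V$.
\end{proof}

\begin{lem}\label{lem:irr}
If the pair $(A,B)$ is irreducible and $\dim V\ge2$, then its datum is minimal, and $G(V)$ is a non-trivial semisimple group acting irreducibly on $\Phi$. Conversely, suppose that $\dim\Phi\ge2$ and that the values of a normalized function act irreducibly on $\Phi$. Then its minimal datum is the datum of an irreducible pair.
\end{lem}

\begin{proof}
For an irreducible pair, $AB\ne BA$, so the datum is minimal. By uniqueness, $g\ne1$. Let $\Phi'\neq0$ be stable under $G(V)$. The subspace $V'=\sum_wwv\Phi'$ is invariant and non-zero, and $uV'\subset\Phi'$ by \eqref{eq:words}. Thus $V'=V$ and $\Phi'=\Phi$. A connected irreducible subgroup of $\SL(\Phi)$ is semisimple.

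Conversely, the values of $g$ preserve $uV$ and fix $\ker v$, so $u$ is onto and $v$ is injective. If $V'\ne0$ is invariant, then $uV'$ is non-zero and stable under $g$. Hence $uV'=\Phi$. Then $v\Phi=(AB-BA)V'\subset V'$, so $V'=V$.
\end{proof}

The fundamental group of the domain of a normalized function is generated by loops in the two lines at infinity, on which the function is constant. Therefore, \emph{a normalized function lifts uniquely to a normalized function through any finite covering of algebraic groups.}

This gives our main construction. Let $V$ be an irreducible representation of $\Pi$ of dimension at least two. Let $\widetilde G$ be the simply connected cover of $G(V)$, and let $\tilde g$ be the lift of $g$. For a non-trivial irreducible representation $\rho$ of $\widetilde G$, we denote by $V_\rho$ the irreducible pair with determining function $\rho\circ\tilde g$. Its eigenvalues are among those of $A$ and $B$, so it is a representation of $\Pi$. By construction,
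\[
G(V_\rho)=\rho(\widetilde G).
\]
By uniqueness, the construction commutes with Galois conjugation.

\subsection{Integrality}

\begin{lem}\label{lem:int}
If $V$ is integral, then so is $V_\rho$.
\end{lem}

\begin{proof}
Choose a number field $F$, with ring of integers $\cO$, over which $V$, $\widetilde G$, $\tilde g$ and $\rho$ are defined. After enlarging $F$, we can choose a basis of the image in $\Phi$ of an invariant $\cO$-lattice. The morphism $\widetilde G\to\mathrm{End}(\Phi)$ is finite. So there is an integer $D\ge1$ such that the entries of $D\rho$ are integral over the $\cO$-algebra generated by the matrix entries on $\Phi$.

For $l\ge1$, let $R_l$ be the ring obtained from $\cO[s_1,t_1,\dots,s_l,t_l]$ by inverting all the $\det(1-s_iA)$ and $\det(1-t_iB)$. It is integrally closed, and it consists of power series with coefficients in $\cO$. The entries of $\prod_ig(1/s_i,1/t_i)^{-1}$ lie in $R_l$. The entries of
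\[
D\prod_{i=1}^l\rho\bigl(\tilde g(1/s_i,1/t_i)\bigr)^{-1}
\]
are therefore integral over $R_l$. They belong to its field of fractions, so they lie in $R_l$.

Now consider the datum of $V_\rho$. We have shown that $D$ times any product of its coefficients $\gamma_{ij}$ has entries in $\cO$. By \eqref{eq:words}, so does $Duwv$ for every word $w$. The $\cO$-span of the columns of all the matrices $wv$ is thus contained in
\[
\{z:\ Duwz\text{ has entries in }\cO\text{ for every word }w\},
\]
which is finitely generated by minimality. So this span is a lattice stable under both matrices of the pair. Their eigenvalues are units, so the lattice is also stable under their inverses.
\end{proof}

\subsection{Unitarity}

Let $V$ be irreducible of dimension at least two. Homogenizing \eqref{eq:monad} gives a complex
\[
V(-1,-1)\to V(0,-1)\oplus V(-1,0)\oplus\Phi\to V
\]
of vector bundles on $\PP^1\times\PP^1$. By minimality, the first map is injective and the second is surjective on every fibre. The cohomology is therefore a vector bundle $\E$. Its fibre at $\chi\in(\CC^*)^2$ is $H_\chi(V)$, and
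\begin{equation}\label{eq:chern}
c_1(\E)=0,\qquad c_2(\E)=\dim V.
\end{equation}
Away from a finite set, $\E$ is glued from two trivial bundles by $g$. This determines $\E$ by Hartogs' theorem. Unitarity turns out to be a topological property of $\E$.

\begin{prop}\label{prop:unit}
Let $\chi_0\in S^1\times S^1$ be a base point. Suppose that the values of $f$ on $S^1\times S^1$ preserve a non-degenerate Hermitian form $h$ on $\Phi$. Then the transports of $h$ extend to a non-degenerate Hermitian form on $\E|_{S^1\times S^1}$. If $\E^+$ is a maximal positive subbundle, then
\[
|\deg\E^+|\le c_2(\E),
\]
with equality if and only if $V$ is unitary.
\end{prop}

\begin{proof}
Put $\xi=(A-x)(A-x_0)^{-1}$, $\eta=(B-y)(B-y_0)^{-1}$ and $P=(B-y_0)(A-x_0)$. The product \eqref{eq:f} of four commutators equals $P^{-1}\eta^{-1}\xi^{-1}\eta\xi P$. Apply to $(A,x)$ and to $(B,y)$ M\"obius transformations that send $S^1$ to $\RR\cup\{\infty\}$ and send $x_0$ and $y_0$ to $\infty$. The operator $P$ maps $\ker(AB-BA)$ onto the corresponding kernel for the new pair. Hence it identifies $f$ with the determining function of the new pair. By \eqref{eq:f}, the bundle and its transports are unchanged.

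We keep the letters $A,B,u,v,g,x,y$ for the new pair. Now $g(x,y)$ preserves $h$ for real $x$ and $y$. We must decide when $A$ and $B$ are self-adjoint for an inner product.

Let $\dagger$ denote antiduals and adjoints, identifying $\Phi^\dagger$ with $\Phi$ by $h$. By \eqref{eq:inv}, the minimal datum $(V^\dagger,A^\dagger,B^\dagger,iv^\dagger,iu^\dagger)$ also has determining function $g$. The resulting isomorphism $V\to V^\dagger$ equals its adjoint, by uniqueness. So $V$ carries a non-degenerate Hermitian form for which $A$ and $B$ are self-adjoint and
\[
\langle v\phi,w\rangle=i\,h(\phi,uw).
\]
Choose orthogonal decompositions $V=V^+\oplus V^-$ and $\Phi=\Phi^+\oplus\Phi^-$ into positive and negative parts. By Schur's lemma, the original representation is unitary if and only if $V^+$ or $V^-$ is zero. It is thus enough to prove that $\deg\E^+=\pm(\dim V^+-\dim V^-)$.

Endow $W=V\oplus V\oplus\Phi$ with the Hermitian form
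\[
h(\phi,\phi')+i\langle\beta,\alpha'\rangle-i\langle\alpha,\beta'\rangle.
\]
For real $x$ and $y$, let $I$ be the image of the first map in \eqref{eq:monad}. The kernel of the second map is $I^\perp$. So $\E=I^\perp/I$ inherits a non-degenerate form, which equals $h$ in both coordinates $\phi_1$ and $\phi_2$. This proves the first assertion.

A maximal positive subspace $W^+$ of $W$ can be identified with $V^+\oplus V^-\oplus\Phi^+$ in such a way that the orthogonal projection onto it is
\[
\pi(\alpha,\beta,\phi)=\bigl((\alpha+i\beta)^+,(\alpha-i\beta)^-,\phi^+\bigr).
\]
Since $I$ is isotropic, $\pi$ is injective on $I$. We may take $\E^+=W^+\cap I^\perp$, the orthogonal complement of $\pi I$ in $W^+$. With $z=x+iy$, the bundle $\pi I$ is trivialized over $\RR^2$ by a map
\[
w\mapsto(-zw^+,-\bar zw^-,0)+O(|w|).
\]
As $z\to\infty$, the subspace $\pi I$ tends to $V^+\oplus V^-$ and $\E^+$ tends to $\Phi^+$. This agrees with the coordinate $\phi_1$ when $x\to\infty$, and with $\phi_2$ when $y\to\infty$. Hence $\E^+$ is pulled back from the sphere $\RR^2\cup\{\infty\}$ by a map of degree one. On the sphere, it is complementary to $\pi I$ in a trivial bundle. The determinant of the clutching function of $\pi I$ has winding number $\dim V^+-\dim V^-$, which completes the proof.
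\end{proof}

Fix a real form of $G(V)$. We say that $g$ is \emph{real} at a base point $\chi_0\in S^1\times S^1$ if the values of $f$ on $S^1\times S^1$ are real points. The same then holds for the lift of $f$ to $\widetilde G$. Indeed, conjugating the lift by the antiholomorphic involutions of source and target gives another lift equal to $1$ at $\chi_0$.

The bundles $\E_\rho$ of the representations $V_\rho$ are associated with one principal $\widetilde G$-bundle. This is clear away from a finite set. The reduction of the structure group extends across that set by Hartogs' theorem, since the quotient of a general linear group by a reductive subgroup is affine. If $g$ is real, the antiholomorphic involution extends as well. The isomorphism class of a real torsor is locally constant in families, so the fixed points form a principal $\widetilde G(\RR)$-bundle over all of $S^1\times S^1$.

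\begin{lem}\label{lem:transfer}
Suppose that $g$ is real at some base point.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $\widetilde G(\RR)=\SU(p,1)$. If $V_{\Lambda^k}$ is unitary for one $k\in\{1,\dots,p\}$, then it is unitary for all of them.
\item Let $\widetilde G(\RR)=\Spin(n,2)$ with $n\ge5$. Let $T$ be the vector representation and let $S$ be a spin representation. Let $\epsilon$ be the Euler number of the definite plane bundle in the real form of $\E_T|_{S^1\times S^1}$. Then $V_S$ is unitary if and only if $\dim V_T=2|\epsilon|$.
\item If $V$ is unitary and $\widetilde G(\RR)$ preserves a non-degenerate Hermitian form on $\Phi$, then $\widetilde G(\RR)$ has no compact factor.
\end{enumerate}
\end{lem}

\begin{proof}
We apply Proposition \ref{prop:unit} in each case.

(a) Passing from the standard representation to $\Lambda^k$ multiplies both $c_2$ and $|\deg\E^+|$ by $\binom{p-1}{k-1}$.

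(b) The weights of $S$ are the half-sums $\frac12\sum\pm t_i$, where the $\pm t_i$ are the non-zero weights of $T$ (with a parity condition if $n$ is even). Hence $c_2(\E_S)=\frac18\dim S\cdot c_2(\E_T)$. Under $\Spin(n)\cdot\Spin(2)$, the space $S$ splits into two halves of weights $\pm\frac12$ for the rotations of the plane. The invariant Hermitian form is definite, with opposite signs, on these halves. Hence $|\deg\E_S^+|=\frac14\dim S\cdot|\epsilon|$.

(c) Suppose that $\widetilde G=G_1\times G_2$ with $G_2(\RR)$ compact and non-trivial. Then $\E=\E_1\otimes\E_2$, where the factors have ranks $r_1$ and $r_2$, and $c_2(\E_2)>0$ by \eqref{eq:chern}. The form on $\E_2$ is definite and $c_1(\E_2)=0$. Therefore,
\[
|\deg\E^+|=r_2|\deg\E_1^+|\le r_2c_2(\E_1)<r_2c_2(\E_1)+r_1c_2(\E_2)=c_2(\E),
\]
so $V$ is not unitary.
\end{proof}

\section{Computation of the twisted monodromy groups}\label{sec:comp}

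Theorem \ref{thm:formula} is the case of a permutation representation in the following statement.

\begin{thm}\label{thm:comp}
Let $V$ be finite. For all but finitely many $\chi$ of finite order, each of the coordinates $\phi_1,\phi_2$ that is defined at $\chi$ identifies $G_\chi(V)$ with $G(V)$.
\end{thm}

\begin{proof}
Let $m$ be the order of the image of $\Pi$. Over the $\Gamma$-invariant set $\{\chi^m\ne1\}$, the spaces $H_\chi(V)$ form a vector bundle, and at least one of the two coordinates is defined at each point. They determine the same copy $G(V)_\chi\subset\GL(H_\chi(V))$ of $G(V)$.

A decomposition of $V$ into irreducibles gives a decomposition $\Phi=\bigoplus\Phi_i$. By Lemma \ref{lem:irr}, the group $G(V)\subset\prod\SL(\Phi_i)$ acts irreducibly on each non-zero $\Phi_i$. So it is semisimple, and its centralizer in $\prod\SL(\Phi_i)$ is finite.

\smallskip
\emph{Step 1: every $\gamma\in\Gamma$ carries $G(V)_\chi$ to $G(V\gamma)_{\chi\gamma}$.} By symmetry, we may take $\gamma=\tau_1^{\pm1}$. The representations $V$ and $V\gamma$ have the same space $\Phi$. Let $g'$ be the determining function of $V\gamma$.

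A tensor $t$ on $\Phi$ fixed by $G(V)$ defines a regular section of the corresponding tensor bundle over $\{\chi^m\neq1\}$. Its image under $\gamma$ is a regular section for $V\gamma$. It equals $t$ in the coordinate $\phi_1$, so it equals $g'(x,y)t$ in the coordinate $\phi_2$. Fix $y$ with $y^m\ne1$. Then $g'(x,y)t$ is regular for $x\in\CC^*$, because the section is. It is also regular at $0$ and $\infty$, because $g'$ is. Hence it is constant, equal to $t$.

Thus $G(V\gamma)$ fixes every tensor fixed by $G(V)$, and conversely by using $\gamma^{-1}$. Moreover, $\gamma$ matches the corresponding sections. A reductive group is the stabilizer of its invariant tensors, so the claim follows.

It follows that $G_\chi(V)$ normalizes $G(V)_\chi$. It is connected and semisimple, and it preserves the summands $\Phi_i$. The finiteness of the centralizer gives $G_\chi(V)\subset G(V)_\chi$.

\smallskip
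\emph{Step 2: the monodromy contains many values of $f$.} Let $\chi$ have order $N>m$. The group $\SL(2,\ZZ)$ acts transitively on the characters of order $N$, and there are only finitely many representations $V\gamma$. By Step 1, we may therefore assume that both coordinates of $\chi=(x_0,y_0)$ have order $N$.

Let $\mu_N$ be the group of $N$-th roots of unity. Let $I$ and $J$ be the sets of elements of order $N$ in the cosets $x_0\mu_N^m$ and $y_0\mu_N^m$. Each has at least $\varphi(N)/m$ elements. The twists $\tau_1^m$ and $\tau_2^m$ fix $(A,B)$, and they act as the transports
\[
(x,y)\mapsto(x,x^my)\qquad\text{and}\qquad(x,y)\mapsto(y^mx,y).
\]
For $(x,y)\in I\times J$, each side of the rectangle in \eqref{eq:f} is therefore realized by a power of one of these twists. So the image of $\Gamma_{V,\chi}$ contains $f(I\times J)$.

\smallskip
\emph{Step 3: for large $N$, the set $f(I\times J)$ generates a Zariski-dense subgroup of $G(V)$.} For each simple adjoint quotient $G_i$ of $G(V)$, Jordan's theorem bounds the dimensions of the irreducible representations of the finite subgroups of $G_i$. Choose an irreducible representation $R_i$ of $G_i$ of larger dimension. Let $R$ be the sum of the $R_i$ and the adjoint representation.

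A subgroup $\Delta\subset G(V)$ with the same linear span as $G(V)$ in $\mathrm{End}(R)$ is Zariski-dense. Indeed, the Lie algebra of its closure is an ideal. If this ideal were proper, then $\Delta$ would have finite image in some $G_i$ and would act reducibly on $R_i$.

The entries of $f$ in the representation $R$ are rational functions whose numerators, over a common denominator, have degree bounded independently of $\chi$. For large $N$, a linear combination of them that vanishes on $I\times J$ vanishes identically. So $f(I\times J)$ has the same span in $\mathrm{End}(R)$ as the set of all values of $f$. Since these values generate $G(V)$, the criterion applies.
\end{proof}

\begin{cor}\label{cor:type}
Let $V$ be finite and irreducible, of dimension at least two. For all but finitely many $\chi$ of finite order, the real monodromy algebra of $H_\chi(V)$ has no compact factor. It is an entry of Filip's list whose complexification is the Lie algebra of $G(V)$ acting on $\Phi$. If $\chi$ is a base point, then $g$ is real at $\chi$ for this real form.
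\end{cor}

\begin{proof}
The last assertion holds because transports preserve the intersection form. For the others, we may assume as in Step 2 that $\chi$ is a base point. Lemma \ref{lem:transfer}(c) then excludes compact factors, and Filip's theorem \cite[Theorem 1.2]{Fil} applies.
\end{proof}

Except in (ii), an entry of the list is determined by its complexification. One-dimensional representations contribute to $H^1(X;L_\chi)$ for only finitely many $\chi$. Moreover, every finite irreducible $V$ is contained in the permutation representation of the square-tiled surface defined by its kernel. Thus, \emph{an entry of type \textup{(i)}, \textup{(iii)}, \textup{(iv)} or \textup{(v)} is persistent if and only if its complexification is given by $G(V)$ for some finite irreducible $V$.} In type (ii), the signature is read from \eqref{eq:CW}.

\section{Construction of the square-tiled surfaces}\label{sec:constr}

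We will use local systems with several punctures. Call a non-empty finite set $\Sigma\subset\TT$ \emph{admissible} if it consists of torsion points and no non-zero translation preserves it. The second condition holds whenever $\Sigma$ has small diameter.

Let $V_0$ be an irreducible local system on $\TT\setminus\Sigma$ with non-trivial monodromy at every point of an admissible set $\Sigma$. Choose $N\geq2$ with $N\Sigma=0$, and push $V_0$ forward by multiplication by $N$. The result $V=[N]_*V_0$ is a representation of $\Pi$. It is irreducible by Mackey's criterion, because the translates of $V_0$ have distinct sets of punctures. We have
\begin{equation}\label{eq:push}
\dim V=N^2\rk V_0,\qquad H_\chi(V)=H^1(\TT;j_*V_0\otimes L_{\chi^N}).
\end{equation}
If $V_0$ is finite, then so is $V$. In that case, the eigenvalues of $\kappa$ on $\Phi$ are the eigenvalues other than $1$ of the local monodromies of $V_0$. Observe that $\kappa$ acts on $\Phi$ as $g(0,0)^{-1}\in G(V)$.

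Suppose that there is a symmetric (respectively, antisymmetric) perfect pairing between $V_0$ and $[-1]^*V_0$. Then
\begin{equation}\label{eq:form}
(c,c')\mapsto\int_\TT c\cup[-1]^*c'
\end{equation}
is a non-degenerate antisymmetric (respectively, symmetric) form on $H_\chi(V)$. It is preserved by transports, and hence by $G(V)$.

\subsection{Spin representations}

Fix $5\le n\le10$.

\subsubsection*{An elliptic surface}
Let $P$ and $Q$ be coprime binary forms of degrees two and three in the variables $s,t$. The sextic $4P^3+27Q^2$ has $r=6$ distinct zeros for $(P,Q)=(s^2,t^3)$. It has $r=5$ distinct zeros for $(P,Q)=(-3s^2,\,2(s^3+st^2+t^3))$.

Choose $r\in\{5,6\}$ and $0\le l\le4$ with $2r-l=n+2$. Let $\wp\colon E\to\PP^1$ be a double cover branched at four points, exactly $l$ of which are zeros of the sextic. Take a ramification point as the origin of $E$, and choose the affine coordinate so that $\wp(0)=\infty$. The equation
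\[
\eta^2=\xi^3+P(\wp)\,\xi+Q(\wp)
\]
defines an elliptic surface over $E$ with Hodge line bundle $\cO_E(0)$, of degree one. Since $P$ and $Q$ are coprime, its singular fibres are multiplicative. There are $n+2$ of them.

Let $M_0$ be the local system formed by the first cohomology of the smooth fibres. It is defined over $\ZZ$, and it is irreducible because the $j$-invariant is not constant. The equation is invariant under $[-1]$. This involution and the intersection form of the fibres give an antisymmetric pairing between $M_0$ and $[-1]^*M_0$.

Identify the group $E$ with $\TT$. For unitary $\chi$, the space $T_\chi=H^1(E;j_*M_0\otimes L_\chi)$ has dimension $n+2$. By Zucker's theorem \cite{Zuc}, it carries a polarized Hodge structure of weight two, with
\[
T_\chi^{2,0}=H^0(E;\cO_E(0)\otimes L_\chi).
\]
Its Hodge numbers are therefore $(1,n,1)$.

The form \eqref{eq:form} on $T_\chi$ is symmetric. It is real for the real structure $c\mapsto[-1]^*\bar c$, and on real vectors it agrees with the Hermitian intersection form. So it has signature $(n,2)$, up to sign. The map $c\mapsto c+[-1]^*\bar c$ identifies $T_\chi^{2,0}$ with a definite plane. As $\chi$ ranges over $S^1\times S^1\cong\mathrm{Pic}^0(E)$, the lines $T^{2,0}_\chi$ form a bundle of degree $\pm1$, since evaluation at a fixed point of $E$ has a single simple zero.

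\subsubsection*{Passing to one puncture}
At least four of the punctures of $M_0$ are not $2$-torsion points. Move all such punctures to non-zero torsion points very close to $0$, by a homeomorphism that commutes with $[-1]$ and is isotopic to the identity. Such a homeomorphism is obtained by lifting an isotopy of the sphere. The new set of punctures is admissible, since a translation preserving it must preserve the cluster at $0$. The bundle of real quadratic spaces over $S^1\times S^1$ is unchanged.

Let $M=[N]_*M_0$. It is irreducible and defined over $\ZZ$. At a unitary base point, the values of $f$ on $S^1\times S^1$ preserve the quadratic form and the real structure. So $G(M)$ is the complexification of a connected subgroup of $\SO(n,2)$. By Lemma \ref{lem:irr}, this subgroup acts irreducibly on $\CC^{n+2}$. Di Scala and Leistner \cite[Theorem 1]{DSL} showed that, for $n\ge4$, a connected subgroup of $\SO(n,2)$ acting irreducibly on $\RR^{n+2}$ either is the identity component or preserves a complex structure. Hence $G(M)=\SO(n+2,\CC)$, and $g$ is real for $\SO(n,2)$.

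By \eqref{eq:push}, we have $\dim M=2N^2$. The map $\chi\mapsto\chi^N$ has degree $N^2$, so the Euler number in Lemma \ref{lem:transfer}(b) satisfies $|\epsilon|=N^2$.

\begin{prop}
For each spin representation $S$ of $\Spin(n+2,\CC)$, the representation $M_S$ of $\Pi$ is finite. Consequently, the entries of type \textup{(v)} with $n\le10$ are persistent.
\end{prop}

\begin{proof}
Since $\dim M=2|\epsilon|$, the representation $M_S$ is unitary by Lemma \ref{lem:transfer}(b). As $M$ is defined over $\QQ$, every Galois conjugate of $M_S$ has the form $M_{S'}$ for a spin representation $S'$, so it is also unitary. By Lemma \ref{lem:int}, $M_S$ is integral. Thus it is finite. The group $G(M_S)$ is the image of $\Spin(n+2,\CC)$ in $\GL(S)$, and Corollary \ref{cor:type} applies.
\end{proof}

\subsection{Exterior powers}

Let $3\le p\le5$ and $\zeta=e^{2\pi i/6}$. Take a rank-one local system $V_0$ with values in $\langle\zeta\rangle$ on the complement of an admissible set of $p+1$ points, with local monodromies $\zeta,\dots,\zeta,\zeta^{6-p}$. By \eqref{eq:CW}, the Hodge numbers of $H_\chi(V)$ are $1$ and $p$. The only entry of the list with these Hodge numbers is the standard representation of $\su(p,1)$. By Corollary \ref{cor:type}, $G(V)=\SL(p+1,\CC)$ and $g$ is real for $\SU(p,1)$.

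Lemmas \ref{lem:int} and \ref{lem:transfer}(a) show that $V_{\Lambda^k}$ is integral and unitary. It is defined over $\QQ(\zeta)$, so its only other Galois conjugate is its complex conjugate. Hence it is finite, and the entries of type (iii) with $p\le5$ are persistent.

\subsection{Standard representations}

We use two theorems of Kostant \cite[Theorems 1.1 and 1.2]{Katz}. Let $\mathfrak g\subset\mathfrak{sl}(r,\CC)$ be semisimple and irreducible. If $\mathfrak g$ contains $\diag(r-1,-1,\dots,-1)$, then it is $\mathfrak{sl}(r,\CC)$. If it contains $\diag(1,0,\dots,0,-1)$, then it is special linear, orthogonal or symplectic. By Schur's lemma, a traceless matrix that normalizes $\mathfrak g$ belongs to $\mathfrak g$.

For (ii), let $r=p+q$. Choose rational numbers $\alpha\ne\alpha'$ close to $q/r$ with $\alpha'+(r-1)\alpha=q$. Take a finite rank-one $V_0$ with $r$ punctures and local monodromies $e^{2\pi i\alpha'},e^{2\pi i\alpha},\dots,e^{2\pi i\alpha}$. Conjugation by $\kappa$ on $\mathrm{End}(\Phi)$ has the same eigenspaces as the adjoint action of $\diag(r-1,-1,\dots,-1)$. Hence this matrix normalizes the Lie algebra of $G(V)$, and $G(V)=\SL(r,\CC)$. The signature is $(p,q)$ by \eqref{eq:CW}.

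For (i) and (iv), take an admissible set of $2d$ distinct points $\pm z_1,\dots,\pm z_d$, and roots of unity $\lambda_1,\dots,\lambda_d$. Let $L_0$ be a finite rank-one local system with monodromy $\lambda_l$ at each $z_l$ and $\prod\lambda_l^{-1}$ at $0$. Then $L=L_0\otimes[-1]^*L_0^{-1}$ is unramified at $0$ and has monodromy $\lambda_l^{\pm1}$ at $\pm z_l$. It has a symmetric pairing with $[-1]^*L$. Let $\zeta$ be a primitive fifth root of unity.

For (i), take $V_0=L$, with $\lambda_1=-\zeta$ and $\lambda_l=-1$ for $l>1$.

For (iv), take $\lambda_1^2=-\zeta$ and $\lambda_l=i$ for $l>1$. Consider the $d$ unit quaternions $\lambda_1,i,\dots,i,\mathbf j,\mathbf j'$, where $\mathbf j'\in\CC\mathbf j$ is chosen so that their product is $1$. They generate a finite non-abelian subgroup of $\SU(2)$, and the $l$-th one has eigenvalues $\lambda_l^{\pm1}$. They define a local system on the sphere $\TT/\pm1$ punctured at the images of the $z_l$. Its pullback to $\TT$ is irreducible, because the double cover is branched away from the punctures. Let $V_0$ be the tensor product of this pullback with $L$. It has an antisymmetric pairing with $[-1]^*V_0$, and its local eigenvalues at $\pm z_l$ are $1$ and $\lambda_l^{\pm2}$.

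In both cases, $\dim\Phi=2d$ and $\kappa$ acts on $\Phi$ as $-\diag(\zeta,1,\dots,1,\zeta^{-1})$. The numbers $\zeta^{-2},\dots,\zeta^2$ are distinct, so $\diag(1,0,\dots,0,-1)$ normalizes the Lie algebra of $G(V)$. This group also preserves the form \eqref{eq:form}. It is therefore $\Sp(2d,\CC)$ in the first case and $\SO(2d,\CC)$ in the second. This completes the existence part of Theorem \ref{thm:main}.

\section{Constraints for persistent monodromy groups}\label{sec:bounds}

\begin{lem}\label{lem:change}
Let $V$ be finite and irreducible, and suppose that $G(V)$ is of type \textup{(iii)} with $p\ge6$ (respectively, of type \textup{(v)} with $n\ge11$). Then $V_\rho$ is finite when $\rho$ is the standard representation (respectively, any spin representation).
\end{lem}

\begin{proof}
It is integral by Lemma \ref{lem:int}. Each Galois conjugate of $V$ is finite and has the same complex type. By Corollary \ref{cor:type}, its determining function is real for $\SU(p,1)$ (respectively, $\Spin(n,2)$) at some base point. Lemma \ref{lem:transfer} then shows that the corresponding conjugate of $V_\rho$ is unitary.
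\end{proof}

\subsection{Exterior powers}

Suppose that an entry of type (iii) with $p\ge6$ is persistent. Lemma \ref{lem:change} and its proof give a finite irreducible $V'$ such that, for each of its Galois conjugates, the Hodge numbers \eqref{eq:CW} are $1$ and $p$. Indeed, by Schur's lemma the intersection form is proportional to the $\SU(p,1)$-invariant form.

Fix a conjugate, and let $\theta_1,\dots,\theta_{p+1}\in(0,\pi]$ be the absolute values of the arguments of the eigenvalues of $\kappa$ on $\Phi$. By \eqref{eq:CW}, we have $\sum\theta_l\le2\pi$. Therefore,
\[
0<|\det(1-\kappa\mid\Phi)|\le\prod_l\theta_l\le\Bigl(\frac{2\pi}{p+1}\Bigr)^{p+1}<1.
\]
This holds for every conjugate of the algebraic integer $\det(1-\kappa\mid\Phi)$, which is impossible.

\subsection{An inequality for families of abelian varieties}

For spin representations, the local monodromy may be unipotent, so its eigenvalues are not enough. We fix a translation-invariant complex structure on $\TT$ and call the resulting elliptic curve $E$.

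\begin{prop}\label{prop:height}
Let $\cH$ be the first cohomology of a family of polarized abelian varieties over $E\setminus\{0\}$. For every unitary character $\chi$,
\[
\rk(\kappa-1\mid\cH)\le4\pi\dim H_\chi(\cH)^{2,0}.
\]
\end{prop}

The elliptic surface of Section \ref{sec:constr} with $n=10$ shows that $4\pi$ cannot be replaced by a number smaller than $12$.

\begin{proof}
By Zarhin's trick \cite{Zar}, after replacing $\cH$ by $\cH^{\oplus8}$, we may assume that there is an invariant lattice $\Lambda$ with a principal polarization. We use the flat Laplacian $\Delta$ on $E$, a flat coordinate $z$ near $0$, and $t=\frac1{2\pi}\log(1/|z|)$. Let $Y$ be the imaginary part of a local period matrix. Its entries are harmonic, and $\omega=-\Delta\log\det Y$ is a well-defined non-negative function on $E\setminus\{0\}$.

Write $\Lambda_\QQ=H_1\oplus H'$, where $H_1$ is the generalized $1$-eigenspace of $\kappa$ and $H'$ is its invariant complement. We have $(\kappa-1)^2=0$ on $H_1$. Let $r$ be the rank of $\kappa-1$ on $H_1$. Let $\theta_1,\dots,\theta_s\in(0,\pi]$ be the absolute values of the arguments of the eigenvalues of $\kappa$ on $H'$, which are roots of unity. Put $D=|\det(1-\kappa\mid H')|$. Then
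\[
\rk(\kappa-1)=r+s,\qquad1\le D\le\textstyle\prod\theta_l.
\]

\emph{Step 1: the degree of the Hodge bundle.} By \cite{Zuc}, $H_\chi(\cH)^{2,0}$ is the space of square-integrable holomorphic one-forms with values in $\cH^{1,0}\otimes L_\chi$. By the nilpotent orbit theorem \cite{Sch}, it equals $H^0(E;\mathcal F\otimes L_\chi)$ for the following extension $\mathcal F$ of $\cH^{1,0}$. Near $0$, the bundle $\mathcal F$ has a frame whose norms are $|z|^{-\beta_j}$ up to powers of $t$. Here $0\le\beta_j<1$, and the $e^{\pm2\pi i\beta_j}$ are the eigenvalues of $\kappa$. Its degree is $\frac1{4\pi}\int\omega+\sum\beta_j$. The Riemann--Roch theorem gives
\begin{equation}\label{eq:RR}
4\pi\dim H_\chi(\cH)^{2,0}\ge\int_E\omega+\sum_l\theta_l.
\end{equation}

\emph{Step 2: an auxiliary function.} The Hodge norm makes $\Lambda$ a Euclidean lattice at each point. Define the degree of a sublattice as minus the logarithm of its Gram determinant, so that $\deg\Lambda=0$. The upper boundary of the convex hull of the points $(\rk K,\deg K)$, for $K\subset\Lambda$, is the \emph{canonical polygon}. Each vertex comes from a unique sublattice, and these sublattices form the \emph{canonical flag} \cite{Gra}. Let $\mu_1\ge\mu_2\ge\cdots$ be the slopes of the polygon, with multiplicity. Set
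\[
\Psi=\sum_j\psi(\mu_j),\qquad
\psi(\mu)=\begin{cases}e^\mu-1-\mu&\text{if }\mu\ge0,\\0&\text{if }\mu\le0.\end{cases}
\]
The function $\Psi$ is single-valued on $E\setminus\{0\}$. The function $\psi$ is non-negative, convex and non-decreasing, with locally Lipschitz derivative. In particular, for every non-zero sublattice $K$,
\begin{equation}\label{eq:convex}
\Psi\ge\rk K\cdot\psi(\deg K/\rk K).
\end{equation}

We claim that $\Psi$ has locally Lipschitz gradient. On a small closed disc, only finitely many sublattices ever have non-negative degree, so only finitely many flags $\K$ occur as canonical flags. For each of them, put $\Psi_\K=\sum r_i\psi(\sigma_i)$, where $r_i$ and $r_i\sigma_i$ are the ranks and degrees of its successive quotients.

Suppose that $z_0$ is a limit of points where $\K$ is canonical. By continuity, the polygon of $\K$ at $z_0$ is the canonical polygon. So $\K$ refines the canonical flag $\K_0$ at $z_0$, and the $\sigma_i(z_0)$ are equal within each step of $\K_0$. Degrees are additive, so $\Psi_\K$ and $\Psi_{\K_0}$ have the same value and the same gradient at $z_0$. Thus $\Psi$ is differentiable, and its gradient is a continuous selection among finitely many Lipschitz maps. This proves the claim. It also shows that $\Delta\Psi=\Delta\Psi_\K$ almost everywhere on the set where $\K$ is canonical.

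\emph{Step 3: $\Delta\Psi\le\omega$ almost everywhere.} Let $K^+$ be the member of the canonical flag at which the positive slopes end. Its non-zero torsion-free quotients have positive degree, so the non-zero sublattices of its dual have negative degree. The polarization defines a map of norm at most one from $K^+$ to its dual, and this map must therefore vanish. So $K^+$ is isotropic.

Complete the flag up to $K^+$ by a real Lagrangian subspace, and choose an adapted symplectic basis extending a basis of $K^+$. The Gram matrix of the Lagrangian is $Y^{-1}$. The Gram matrices of the successive quotients of the completed flag are $Y_i^{-1}$, where the $Y_i$ are iterated Schur complements of $Y$, of sizes $r_i$. Put $y_i=(\det Y_i)^{1/r_i}$.

Schur complements are concave matrix functions of $Y$, and $\det^{1/r_i}$ is concave and increasing on positive-definite matrices. Since $Y$ is harmonic, each $y_i$ is superharmonic, and so is each $\log y_i$. Moreover, $\det Y=\prod y_i^{r_i}$, and $\sigma_i=\log y_i$ for the steps contained in $K^+$. The terms of $\Psi_\K$ have zero Laplacian almost everywhere on the sets where their slope is non-positive. Hence, almost everywhere,
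\[
\Delta\Psi=\sum_{\sigma_i>0}r_i(\Delta y_i-\Delta\log y_i)\le-\sum_{\text{all }i}r_i\Delta\log y_i=\omega.
\]

\emph{Step 4: growth at the puncture.} Suppose that $r>0$, and let $K=\Lambda\cap(\kappa-1)H_1$. Since $\Lambda$ is unimodular and $K$ is primitive, the dual of $K$ is $K^*=\Lambda/(\Lambda\cap K^\perp)$. The restriction of $\kappa-1$ to $H_1$ induces an isomorphism $K^*_\QQ\to K_\QQ$. In dual bases, its matrix is, up to sign, a positive-definite symmetric matrix $Q$. By the nilpotent orbit theorem, the Gram matrix of $K$ is $t^{-1}(Q^{-1}+o(1))$ as $z\to0$.

Let $K_0^*$ be the image of $\Lambda\cap H_1$ in $K^*$. The map $Q$ sends $K_0^*$ into $K$, so $\det Q\ge[K^*:K_0^*]^{-1}$. The group $K^*/K_0^*$ is a quotient of $\Lambda/(\Lambda\cap H_1)$ on which $\kappa$ acts trivially, so its order is at most $D$. Thus $\det Q\ge1/D$, and \eqref{eq:convex} gives
\[
\Psi\ge\bigl(rD^{-1/r}-o(1)\bigr)\,t.
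\]

Let $\overline\Psi(t)$ be the mean of $\Psi$ on the circle $|z|=e^{-2\pi t}$. By Green's formula, $\overline\Psi{}'(t)$ is the integral of $\Delta\Psi$ over the complement of the disc bounded by this circle. By Step 3, it is at most $\int\omega$. Letting $t\to\infty$, we obtain
\[
\int_E\omega\ge rD^{-1/r}\ge r-\log D.
\]
The inequality $\int\omega\ge r-\log D$ is trivially true for $r=0$ as well. Together with \eqref{eq:RR}, it gives
\[
4\pi\dim H_\chi(\cH)^{2,0}\ge r+\sum_{l=1}^s(\theta_l-\log\theta_l)\ge r+s.\qedhere
\]
\end{proof}

\subsection{Spin representations}

Suppose that an entry of type (v) with $n\ge11$ is persistent. Let $V$ be finite and irreducible, with $G(V)$ acting through a spin representation $S$ of $\Spin(n+2,\CC)$. Choose a spin representation $S'$ such that $S\otimes S'$ contains the vector representation $T$. Then $T$ occurs once, and it is the only constituent of dimension $n+2$. By Lemma \ref{lem:change}, $V'=V_{S'}$ is finite. We will realize $T$ as the twisted cohomology of a variation of Hodge structure of weight one on $E\setminus\{0\}$.

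Let $X\to E$ be the regular square-tiled surface defined by the kernel of $V\oplus V'$, and let $\mathrm{add}\colon E\times E\to E$ be the sum. The composition $X\times X\to E$ is a family of curves, smooth over $E\setminus\{0\}$. Let $U$ be the first cohomology of this family.

The complex $R\,\mathrm{add}_*(j_*V\boxtimes j_*V')$ is a direct summand of the direct image of the constant sheaf on $X\times X$, cut out by the deck group. Its stalk at $z\ne0$ vanishes in degrees $0$ and $2$. Indeed, the two factors restrict on the fibre to irreducible local systems with different punctures. By the decomposition theorem, this complex is the sum of $j_*U'[-1]$ and a skyscraper sheaf at $0$ in degree two, where $U'\subset U$ is a complex subvariation. The K\"unneth formula gives
\begin{equation}\label{eq:kunneth}
H_\chi(V)\otimes H_\chi(V')\cong H_\chi(U')\oplus\CC^l
\end{equation}
for some $l$. For $\chi$ of finite order, the inclusion of $H_\chi(U')$ respects Hodge structures \cite{Zuc}.

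For all but finitely many $x$, the isomorphism \eqref{eq:kunneth} respects the transports in the variable $y$, which act trivially on $\CC^l$. To see this, let $C$ be a thin horizontal annulus centred at $0$. With the coefficients above, twisted by $L_\chi$, consider the restriction maps
\[
H^2(E\times E)\to H^2(\mathrm{add}^{-1}(C+C))\to H^2(C\times C).
\]
For all but finitely many $x$, the first map and the composition are isomorphisms. They define the transports on the two sides of \eqref{eq:kunneth}, and the second map does not depend on $y$. The same argument applies to the variable $x$.

Choose a base point $\chi$ of finite order whose coordinates avoid these finite sets. We also require that Theorem \ref{thm:comp} holds at $\chi$ for $V\oplus V'$, and we impose the same conditions for the finitely many Galois conjugates. The transports around rectangles act on the left side of \eqref{eq:kunneth} through the representation $S\otimes S'$. The local system $U'$ is semisimple. By Lemma \ref{lem:irr}, it has exactly one irreducible summand $M$ with $\dim H_\chi(M)=n+2$, and $H_\chi(M)=T$. Since $M$ has multiplicity one in $U'$, it is a subvariation of Hodge structure.

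We next compute its Hodge numbers. The Hodge cocharacter of $H_\chi(V\oplus V')$ normalizes the image of the spin group. So, up to a scalar on each of $S$ and $S'$, its derivative is a semisimple element of $\so(n+2,\CC)$. Let $\nu_1,\nu_2,\dots$ be its coordinates in a standard Cartan subalgebra, which has rank at least six. On $S$, this element has exactly two eigenvalues, and they differ by one. Hence every signed sum of two or of four of the $\nu_i$, with distinct indices, lies in $\{-1,0,1\}$. It follows that one $\nu_i$ is $\pm1$ and the others vanish. So $H_\chi(M)$ has Hodge numbers $(1,n,1)$.

The same argument applies to each Galois conjugate of $M$ inside $U$. The sum $\cH$ of these conjugates is a subvariation defined over $\QQ$, so it comes from a family of abelian varieties. It is the direct sum of some number $d\ge1$ of the conjugates. Therefore,
\[
\rk(\kappa-1\mid\cH)=d(n+2),\qquad\dim H_\chi(\cH)^{2,0}=d.
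\]
Proposition \ref{prop:height} gives $n+2\le4\pi<13$, contrary to $n\ge11$. This completes the proof of Theorem \ref{thm:main}.

\end{document}
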